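\documentclass[aps,preprint,nofootinbib,12pt]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{The least active-sterile mixing required by quark-lepton complementarity and self-complementarity, for any number of sterile neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that quark-lepton complementarity and self-complementarity are exact, and that mixing with a sterile neutrino hides them. So far this proposal has been studied by numerical fits. We solve it in closed form for any number of sterile neutrinos and any CP phases, and obtain the sharp lower bound on the total active-sterile mixing $T$ at each value of the electron mixing. Current data require an electron mixing of at least $0.0121$ and $T\gtrsim0.10$. The two published solutions miss the solar angle by about six standard deviations. The bound is attained by a new 3+1 family, which contains the point $|U_{e4}|^2=0.030$, $U_{\mu4}=0$, $|U_{\tau4}|^2=0.086$ and there predicts $\sin^2\vartheta_{23}=0.482$. A second bound, $T\ge0.073$, holds whatever the order of each sterile state's rotations, and rules out sterile states above the electroweak scale as the source of this mixing. Light states remain possible only near the edge of the present limits.
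\end{abstract}

\maketitle

\section{Introduction}

The origin of fermion mixing is unknown. The CKM matrix of the quarks is close to unity, whereas the PMNS matrix of the leptons contains two large angles. Since unified theories place quarks and leptons in common multiplets, the two matrices may nevertheless be related. One hint is that the quark and lepton angles add up to about $45^\circ$ in both the 12 and the 23 sector, which is called quark-lepton complementarity \cite{QLC}. Another is self-complementarity, the observation that the two smaller lepton angles add up to about the largest \cite{SC}.

These relations are only approximate. Ke, Liu and Li \cite{KLL} suggested that they are exact for an underlying $3\times3$ matrix, which is then distorted by rotations into one sterile state. A $\chi^2$ fit with real rotations gave $|U_{e4}|^2=0.040$ and $|U_{\mu4}|^2=0.009$ for equal angles, and a second solution for unequal angles. The same idea was later applied to the tribimaximal pattern \cite{Ke15}. Sharma and Chauhan \cite{Sharma} studied a different 3+1 version of complementarity, involving a fourth quark generation, by Monte Carlo sampling. Sterile states can also change the light mass matrix itself \cite{induced}, which is a separate mechanism that we do not treat.

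A fit with a fixed number of states does not tell us whether more states or new phases would allow smaller mixing. The question can now be posed sharply, because JUNO has measured the solar angle precisely \cite{JUNO,NuFit}.

In this paper we answer it in the 3+$n$ model. We first turn the hypothesis into three exact sum rules. We then find the least sterile mixing compatible with the reactor angles, together with solutions that attain it. Finally we show that a slightly weaker bound survives when the rotations are reordered. We rely on the triangular form of nonunitary mixing \cite{Xing,Escrihuela} and on the description of mixing matrices as contractions \cite{Bielas}. To our knowledge the sum rules, bounds and solutions below are new.

The formulas are derived in section II and compared with the data in section III. Section IV is a summary. Two auxiliary calculations are given in the appendices.

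\section{The mixing of fermions and the complementarity relations}

\subsection{The mixing of three generations}

We use the standard parametrization, with $U_{e3}=s_{13}e^{-i\delta}$. Quark angles are denoted by $\theta_{ij}$ and measured lepton angles by $\vartheta_{ij}$, with sines $s_{ij}$ and cosines $c_{ij}$. Primes refer to the underlying unitary matrix $V'$. The hypothesis of Ref.~\cite{KLL} is
\begin{equation}\label{qlc}
\vartheta'_{12}=45^\circ-\theta_{12},\qquad
\vartheta'_{23}=45^\circ-\theta_{23},\qquad
\vartheta'_{13}=\vartheta'_{23}-\vartheta'_{12},
\end{equation}
with the phase $\delta'$ free and with running neglected. The moduli of the underlying and the measured electron rows form the unit vectors
\begin{equation}
v=(c'_{12}c'_{13},\,s'_{12}c'_{13},\,s'_{13}),\qquad
u=(c_{12}c_{13},\,s_{12}c_{13},\,s_{13}).
\end{equation}
The formulas of this section hold for any angles in the open first quadrant, not only for those of Eq.~(\ref{qlc}).

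\subsection{The mixing with $n$ sterile neutrinos}

We extend the matrix of Ref.~\cite{KLL} to
\begin{equation}\label{model}
V=\begin{pmatrix}V'&0\\0&1_n\end{pmatrix}W,\qquad
W=\prod_{j=4}^{3+n}R_{1j}R_{2j}R_{3j}.
\end{equation}
Each $R_{ij}$ is a complex rotation with positive cosine (Appendix A). Some such restriction is needed, since an arbitrary $W$ could contain a rotation among the active states and the hypothesis would be empty. For $n=1$ the three angles are called $\alpha,\beta,\gamma$.

Write the three active rows of $V$ as $(N,\Theta)$, where $N$ is $3\times3$. Define
\begin{equation}
H=\Theta\Theta^\dagger=1-NN^\dagger,\qquad d_\ell=H_{\ell\ell},\qquad T=d_e+d_\mu+d_\tau .
\end{equation}
For $n=1$, $d_\ell$ is the usual $|U_{\ell4}|^2$. The eigenvalues of $H$ lie in $[0,1]$, and therefore
\begin{equation}\label{det}
|\det N|^2=\det(1-H)\ge1-T,
\end{equation}
with equality when $H$ has rank one.

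Appendix A shows that Eq.~(\ref{model}) is equivalent to
\begin{equation}\label{QR}
N=V'A,
\end{equation}
where $A$ is an upper triangular contraction ($AA^\dagger\le1$) with positive diagonal entries $a_1,a_2,a_3$.

Oscillation experiments are described by a different factorization, $N=LU$, where $L$ is lower triangular with positive diagonal and $U$ is unitary \cite{Escrihuela,Misc}. We define $\vartheta_{ij}$ and $\delta$ as the parameters of $U$. In particular,
\begin{equation}\label{x}
|N_{ei}|=x_i\equiv\sqrt{1-d_e}\;u_i .
\end{equation}

For sterile states too heavy to be produced, the normalized reactor survival probability is exactly the three-flavor one built from $u$ \cite{Misc}. For light states whose oscillations average out, it is proportional to $(1-d_e)^2P_{3\nu}(u)+\sum_j|\Theta_{ej}|^4$. The last term changes the oscillation amplitudes by a fraction of at most $d_e^2/(1-d_e)^2$. This is below $0.5\%$ for $d_e\le0.06$, smaller than the experimental errors, and we neglect it. We assume one of these two regimes throughout.

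Thus reactors determine $u_i$, rather than the unnormalized $|N_{ei}|$ fitted in Ref.~\cite{KLL}. The identification of $\vartheta_{23}$ and $\delta$ with their three-flavor values is approximate because of matter effects \cite{Misc}. It is not used in either lower bound.

\subsection{The determination of the mixing parameters}

\subsubsection{Three sum rules}

Equation (\ref{QR}) is the QR decomposition of $N$, which is unique. The first column of $V'$ is therefore the normalized first column of $N$. The third column $y$ of $V'$ obeys $N^\dagger y=(0,0,a_3)^T$, that is,
\begin{equation}\label{y}
L^\dagger y=a_3\,(U_{e3},U_{\mu3},U_{\tau3})^T .
\end{equation}
Taking moduli gives
\begin{equation}\label{sum}
\frac{|N_{e1}|^2}{\sum_\ell|N_{\ell1}|^2}=v_1^2,\qquad
|(N^{-1})_{3e}|:|(N^{-1})_{3\mu}|:|(N^{-1})_{3\tau}|
=s'_{13}:s'_{23}c'_{13}:c'_{23}c'_{13}.
\end{equation}
Conversely, let an invertible contraction $N$ satisfy Eq.~(\ref{sum}). These moduli fix the three angles of its unitary QR factor to be $\vartheta'_{ij}$, and its triangular factor is a contraction. By Appendix A, $N$ has the form (\ref{model}), up to rephasing of rows and columns, with $n={\rm rank}\,H$.

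Hence \emph{the three conditions (\ref{sum}) are necessary and sufficient, and more than three sterile states never produce a new $N$.}

\subsubsection{The least mixing in the fixed-order scheme}

For a given $d_e<1$ define $w_i\ge0$ by
\begin{equation}\label{w}
w_0=0,\qquad w_1^2=v_1^2-x_1^2,\qquad
w_2^2=c_{13}'^2-(1-d_e)c_{13}^2,\qquad w_3^2=d_e,
\end{equation}
and set
\begin{equation}\label{ang}
\phi_i=\arctan\frac{w_{i-1}}{v_i},\qquad \psi_i=\arctan\frac{w_i}{x_i}.
\end{equation}
Our main result is the following.

\emph{For any $n$ and any phases, Eq.~(\ref{model}) can reproduce $\vartheta_{12}$ and $\vartheta_{13}$ at a given $d_e$ if and only if $w_1^2\ge0$ and $w_2^2\ge0$. Every solution obeys}
\begin{equation}\label{main}
T\ \ge\ T_{\min}(d_e)\equiv1-\prod_{i=1}^3\cos^2(\psi_i-\phi_i).
\end{equation}
\emph{Equality is attained by one sterile neutrino with the real angles}
\begin{equation}\label{sol}
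\alpha=\psi_1,\qquad\beta=\psi_2-\phi_2,\qquad\gamma=\psi_3-\phi_3 .
\end{equation}

To prove this, rephase the columns of $V'$ so that its electron row is $v$. This only shifts the phases of the $R_{ij}$. Rotations with no common index commute, so
\begin{equation}
W=W_1W_2W_3,\qquad W_i=R_{i4}R_{i5}\cdots R_{i,3+n}.
\end{equation}
The factor $W_i$ acts only on the index $i$ and the sterile indices, and $(W_i)_{ii}=a_i$. Put $a_i=\cos\chi_i$ with $0\le\chi_i<\pi/2$.

Multiply the row $(v,0)$ by $W_1$, $W_2$ and $W_3$ in turn. Step $i$ changes the $i$th entry from $v_i$ to its final value $N_{ei}$, and leaves the other active entries alone. The norm is conserved, so after this step the sterile part of the row has squared norm $\sum_{k\le i}(v_k^2-x_k^2)$. This is $w_i^2$, which must therefore be nonnegative. It also follows that, for some $\rho_i>0$,
\begin{equation}
(v_i,w_{i-1})=\rho_i(\cos\phi_i,\sin\phi_i),\qquad
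(x_i,w_i)=\rho_i(\cos\psi_i,\sin\psi_i).
\end{equation}

Let $\sigma$ be the sterile part before step $i$. Then
\begin{equation}
N_{ei}=v_i\cos\chi_i+\sum_{j\ge4}\sigma_j(W_i)_{ji},\qquad
\sum_{j\ge4}|(W_i)_{ji}|^2=\sin^2\chi_i .
\end{equation}
The Cauchy-Schwarz inequality gives $|x_i-v_i\cos\chi_i|\le w_{i-1}\sin\chi_i$. After division by $\rho_i$ this reads
\begin{equation}
\cos(\phi_i+\chi_i)\le\cos\psi_i\le\cos(\phi_i-\chi_i).
\end{equation}
The cosine decreases on $[0,\pi]$, so $\chi_i\ge|\psi_i-\phi_i|$. Since $|\det N|^2=\prod_i\cos^2\chi_i$, Eq.~(\ref{det}) yields Eq.~(\ref{main}).

For the converse take $n=1$. A real rotation through $\psi_i-\phi_i$ carries $(v_i,w_{i-1})$ into $(x_i,w_i)$, so the angles (\ref{sol}) reproduce the electron row. Here $H$ has rank one, and Eq.~(\ref{det}) is an equality. This completes the proof.

The condition $w_2^2\ge0$ and the exact relation $a_1=x_1/v_1$ give two simple consequences:
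\begin{equation}\label{floor}
d_e\ge1-\frac{\cos^2\vartheta'_{13}}{\cos^2\vartheta_{13}},\qquad
a_1\le\frac{\cos\vartheta_{12}}{\cos\vartheta'_{12}} .
\end{equation}

The remaining elements of the solution (\ref{sol}) follow from Appendix A:
\begin{equation}\label{theta}
\Theta=V'\,(\sin\alpha\cos\beta\cos\gamma,\ \sin\beta\cos\gamma,\ \sin\gamma)^T .
\end{equation}
The atmospheric angle is then a prediction. For $\delta'=0$ everything is real, and $LL^T=1-\Theta\Theta^T$ gives
\begin{equation}
L_{\mu\mu}^2=\frac{1-d_e-d_\mu}{1-d_e},\qquad
L_{\tau\mu}L_{\mu\mu}=-\frac{\Theta_\mu\Theta_\tau}{1-d_e},\qquad
L_{\tau\tau}^2=\frac{1-T}{1-d_e-d_\mu}.
\end{equation}
The ratio of the last two components of Eq.~(\ref{y}) is then
\begin{equation}\label{t23}
\tan\vartheta_{23}=\frac{\left|(1-d_e-d_\mu)\tan\vartheta'_{23}-\Theta_\mu\Theta_\tau\right|}{\sqrt{(1-d_e)(1-T)}} .
\end{equation}

\subsubsection{The least mixing in the free-order scheme}

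The order of the rotations in Eq.~(\ref{model}) is part of the hypothesis, so one should ask how much depends on it. Assume now only that
\begin{equation}\label{class}
N=V'A_1A_2\cdots A_m ,
\end{equation}
where each $A_k$ is a contraction with real positive eigenvalues.

This allows each sterile state to have its own block of three rotations, taken in any of the six orders. Each block may stand on either side of $V'$, because $BV'=V'(V'^\dagger BV')$. It also allows the Hermitian form $N=(1-\eta)V'$ with $0\le\eta<1$.

\emph{Every matrix of the form (\ref{class}) that reproduces $\vartheta_{12}$ and $\vartheta_{13}$ obeys}
\begin{equation}\label{free}
T\ \ge\ 1-e^{-\sqrt3\,\sin\Delta},\qquad \cos\Delta=u\cdot v .
\end{equation}

Consider first a single factor $A$. Put $t=-\ln(\det A)^2$ and $\lambda={\rm tr}A/3$. The inequality of the arithmetic and geometric means gives $\lambda\ge e^{-t/6}$. Equation (\ref{det}), applied to $A$, gives ${\rm tr}AA^\dagger\le2+e^{-t}$.

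Let $r$ be a unit row vector, and let $\omega$ be the angle between the complex lines through $r$ and $rA$. The distance from $\lambda r$ to the second line is $\lambda\sin\omega$. Therefore
\begin{equation}
\lambda^2\sin^2\omega\le\|r(A-\lambda)\|^2
\le{\rm tr}\,(A-\lambda)(A-\lambda)^\dagger={\rm tr}AA^\dagger-3\lambda^2 ,
\end{equation}
and so
\begin{equation}
\sin^2\omega\le f(t)\equiv2e^{t/3}+e^{-2t/3}-3 .
\end{equation}
We have $f(0)=f'(0)=0$. The function $f''$ is convex, with $f''(0)=2/3$ and $f''(\sqrt3)<0.54$. Hence $f(t)\le t^2/3$ on $[0,\sqrt3]$, and $\sin\omega\le t/\sqrt3$. For $t>\sqrt3$ the last inequality is trivial.

The sine of the angle between two lines is the operator-norm distance between their projectors, so it obeys the triangle inequality. The quantities $t$ add under multiplication. The angle $\Omega$ between the electron rows of $V'$ and $N$ thus satisfies
\begin{equation}
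\sqrt3\,\sin\Omega\le-\ln\det(1-H).
\end{equation}
Replacing the entries of both rows by their moduli can only reduce the angle, so $\Omega\ge\Delta$. Equation (\ref{det}) now gives Eq.~(\ref{free}).

We do not claim that $\sqrt3$ is the best constant, but it is close. Place one block $R_{14}R_{24}R_{34}$ to the left of $V'$. By Appendix A the electron row becomes $v\cos\alpha+r\sin\alpha$, where $r\perp v$ has any chosen direction and $\|r\|^2=1-\cos^2\beta\cos^2\gamma$. The choice $\cos^2\alpha=1-\sin\Delta$ and $\cos^2\beta\cos^2\gamma=(1+\sin\Delta)^{-1}$ then reproduces $u$ with
\begin{equation}\label{example}
T=\frac{2\sin\Delta}{1+\sin\Delta}.
\end{equation}

\subsubsection{The case without muon mixing}

We return to the fixed-order scheme. Muon mixing is the most tightly constrained for many sterile masses, so the case $d_\mu=0$ is of special interest. Positivity of $H$ then makes its whole muon row vanish. For any $n$,
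\begin{equation}\label{L}
L=\begin{pmatrix}p&0&0\\0&1&0\\-z&0&q\end{pmatrix},\qquad
d_e=1-p^2,\qquad d_\tau=1-q^2-|z|^2 .
\end{equation}
The condition $H\ge0$ requires $|z|^2\le(1-p^2)(1-q^2)$, with equality for $n=1$.

The last two components of Eq.~(\ref{y}) give the exact relation
\begin{equation}\label{q}
\tan\vartheta_{23}=\frac{\tan\vartheta'_{23}}{q}.
\end{equation}
For $n=1$, $q$ is the cosine of the conventional mixing angle $\theta_{34}$.

The first component of Eq.~(\ref{y}) and the first rule in Eq.~(\ref{sum}) become
\begin{equation}\label{circles}
|z+qke^{i\delta}|=pk',\qquad
|z-qg|^2=p^2\Lambda'-\Lambda+|g|^2 .
\end{equation}
Here $k=\tan\vartheta_{13}/c_{23}$, $k'=\tan\vartheta'_{13}/c'_{23}$, $\Lambda=u_1^{-2}-1$, $\Lambda'=v_1^{-2}-1$, and
\begin{equation}
g=\frac{U_{\tau1}}{U_{e1}}=g_0-c_{23}^2ke^{i\delta},\qquad
g_0=\frac{s_{23}\tan\vartheta_{12}}{c_{13}} .
\end{equation}
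Equations (\ref{L})--(\ref{circles}) describe all solutions with $d_\mu=0$. The two circles for $z$ must intersect, and this restricts $\delta$.

\section{Numerical results}

All our numbers are direct evaluations of the formulas above, and no fit is performed. For comparison with Ref.~\cite{KLL} we keep its quark inputs, $\theta_{12}=(13.023\pm0.038)^\circ$ and $\theta_{23}=(2.360\pm0.052)^\circ$. They give $\vartheta'_{12}=31.977^\circ$, $\vartheta'_{23}=42.640^\circ$ and $\vartheta'_{13}=10.663^\circ$.

For the leptons we use NuFit 7.0 \cite{NuFit}, with normal ordering and the atmospheric tables:
\begin{align}
\sin^2\vartheta_{12}&=0.3038^{+0.0054}_{-0.0056},&
\sin^2\vartheta_{13}&=0.02237^{+0.00052}_{-0.00060},\nonumber\\
\sin^2\vartheta_{23}&=0.480^{+0.025}_{-0.015},&
\delta&=(211^{+27}_{-39})^\circ .
\end{align}
The first two values are dominated by reactor data. Central values are used unless stated otherwise, so that
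\begin{equation}
v=(0.83361,\,0.52043,\,0.18503),\qquad u=(0.82500,\,0.54498,\,0.14957).
\end{equation}

1. The fixed-order scheme. Here $w_1^2>0$ for every $d_e$, and Eq.~(\ref{floor}) gives
\begin{equation}
d_e\ge0.0121\pm0.0007
\end{equation}
for any number of sterile states. For $n=1$ it also gives $\alpha\ge10.4^\circ$. The sum $\vartheta'_{12}+\vartheta'_{23}+\vartheta'_{13}+\alpha$, which Ref.~\cite{KLL} proposed to be about $90^\circ$, is therefore at least $95.6^\circ$.

The minimal family is shown in Table I. The function $T_{\min}$ has a shallow minimum of about $0.104$ near $d_e=0.045$. It rises to $0.42$ at the smallest allowed $d_e$.

\begin{table}[h]
\caption{The solutions (\ref{sol}). The column $T_{\min}$ is the sharp bound for all $n$ and all phases. The last three columns follow from Eqs.~(\ref{theta}) and (\ref{t23}) with $\delta'=0$.}
\begin{tabular}{c|ccc|c|ccc}\hline\hline
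$d_e$&$\alpha$&$\beta$&$\gamma$&$T_{\min}$&$|U_{\mu4}|^2$&$|U_{\tau4}|^2$&$\sin^2\vartheta_{23}$\\\hline
0.0168&$11.1^\circ$&$-10.0^\circ$&$21.1^\circ$&0.187&0.0038&0.167&0.490\\
0.020&$11.6^\circ$&$-8.6^\circ$&$18.3^\circ$&0.154&0.0014&0.133&0.487\\
0.030&$12.9^\circ$&$-5.9^\circ$&$14.1^\circ$&0.116&0.0000&0.086&0.482\\
0.040&$14.1^\circ$&$-4.2^\circ$&$12.0^\circ$&0.105&0.0004&0.065&0.479\\
0.050&$15.3^\circ$&$-3.0^\circ$&$10.8^\circ$&0.105&0.0010&0.053&0.477\\
0.060&$16.4^\circ$&$-2.0^\circ$&$9.9^\circ$&0.108&0.0018&0.046&0.476\\\hline\hline
\end{tabular}
\end{table}

Although $\vartheta_{23}$ was not an input, every row agrees with it within $1\sigma$. The muon mixing is small throughout and vanishes at
\begin{equation}\label{point}
|U_{e4}|^2=0.030,\qquad|U_{\tau4}|^2=0.086,\qquad\sin^2\vartheta_{23}=0.482 .
\end{equation}
The main uncertainty comes from the solar angle. Raising $\sin^2\vartheta_{12}$ by $1\sigma$ moves these three numbers to about $(0.023,\,0.13,\,0.49)$. Lowering it by $1\sigma$ moves them to about $(0.041,\,0.055,\,0.47)$.

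Table II compares our solutions with those of Ref.~\cite{KLL}. Once their electron rows are normalized, both earlier solutions lie about $6\sigma$ below the measured solar angle. For equal angles the reason is simple: $N_{e2}/N_{e1}=\tan\vartheta'_{12}-\sin\alpha\tan\alpha$, so the correction has the wrong sign. Our solutions have $\alpha\beta<0$.

\begin{table}[h]
\caption{Comparison with the two solutions of Ref.~\cite{KLL}. In our solutions $\vartheta_{12}$ and $\vartheta_{13}$ are inputs.}
\begin{tabular}{c|cc|cc}\hline\hline
&Ref.~\cite{KLL}, unequal angles&Ref.~\cite{KLL}, equal angles&\multicolumn{2}{c}{This work}\\\hline
$|U_{e4}|^2$&0.027&0.040&0.030&0.040\\
$|U_{\mu4}|^2$&0.077&0.009&0.0000&0.0004\\
$|U_{\tau4}|^2$&0.000&0.002&0.086&0.065\\
$\sin^2\vartheta_{12}$&0.268&0.270&0.3038&0.3038\\
$\sin^2\vartheta_{13}$&0.0240&0.0270&0.0224&0.0224\\\hline\hline
\end{tabular}
\end{table}

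We next consider the direct limits on a light sterile state, quoted at 90\% (99\%) C.L. Solar data with the GS98 model give $d_e<0.0168\ (0.0446)$ \cite{solar}. IceCube DeepCore gives $d_\mu<0.0534\ (0.0752)$ and $d_\tau<0.0574\ (0.0818)$ \cite{IC}.

No solution satisfies the three 90\% limits together. To see this, note that the angle $\gamma=\psi_3-\phi_3$ is positive and obeys $v_3=x_3\cos\gamma+w_3\sin\gamma$. For $d_e\le0.0168$ this implies
\begin{equation}
0.18503\le0.14957\cos\gamma+0.12962\sin\gamma ,
\end{equation}
which forces $\gamma>20^\circ$. Together with $\cos^2\psi_1\le0.9676$ from Eq.~(\ref{floor}), the bound (\ref{main}) gives $T>0.145$. Hence
\begin{equation}
d_e\le0.0168\quad\Longrightarrow\quad d_\mu+d_\tau>0.128
\end{equation}
for every $n$ and all phases, whereas the two DeepCore limits add up to $0.111$.

The 99\% limits do leave a window, which contains the row $d_e=0.040$ of Table I. All these limits were derived in 3+1 analyses with some other mixings set to zero. Our comparison is therefore not a joint confidence statement.

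The CP phase provides a further test. The solutions in Table I have $\delta=0$, which lies just inside the $3\sigma$ range $128^\circ$--$366^\circ$ of Ref.~\cite{NuFit}. Choosing $\delta'=180^\circ$ instead transfers the mixing to the muon, with $|U_{\mu4}|^2=0.085$ at $d_e=0.030$. More generally, Appendix B shows that every solution with $d_\mu=0$ that respects the 99\% limits has
\begin{equation}\label{delta}
0.458<\sin^2\vartheta_{23}<0.482,\qquad|\delta|<107^\circ .
\end{equation}
The whole present $1\sigma$ interval of $\delta$ for normal ordering lies outside this range.

2. The free-order scheme. The data give $\Delta=(2.52\pm0.22)^\circ$, and Eq.~(\ref{free}) becomes
\begin{equation}
T\ge0.073\pm0.006 .
\end{equation}
The example (\ref{example}) has $T=0.084$, so no argument based on the electron row alone can raise this bound by more than $15\%$. Moving both reactor angles to the favorable ends of their $3\sigma$ ranges still leaves $T\ge0.053$.

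For sterile states above the electroweak scale, precision data restrict the diagonal entries of $H/2$ to the $10^{-3}$ level or below \cite{heavy}, so that $T<0.01$. No number of such states can supply the required mixing in any arrangement of the form (\ref{class}).

The same bound applies to weaker hypotheses and to other patterns. If only the first relation in Eq.~(\ref{qlc}) is kept, $v$ lies in a fixed plane. The distance from $u$ to that plane gives $\sin\Delta\ge c_{13}\sin(\vartheta_{12}-\vartheta'_{12})$, and hence $T\ge0.043\pm0.010$. For any pattern with $\vartheta'_{13}=0$, including the tribimaximal one studied in Ref.~\cite{Ke15}, $\sin\Delta\ge s_{13}$ gives $T\ge0.22$.

Finally, the invisible $Z$ width does not test light sterile states. With $K=(N,\Theta)$ we have $KK^\dagger=1$, so $N_\nu={\rm tr}(K^\dagger K)^2=3$ for all mixing angles. The agreement with LEP noted in Ref.~\cite{KLL} is automatic.

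\section{Summary}

We have solved the hypothesis that rotations into sterile states hide exact quark-lepton complementarity and self-complementarity. For the rotation order of Ref.~\cite{KLL}, it is equivalent to the three sum rules (\ref{sum}). The least mixing it requires is given by Eq.~(\ref{main}), for any number of states and any phases. One state with real rotations already attains this bound, so adding states or phases cannot reduce the total mixing.

The earlier 3+1 solutions are excluded by the solar angle. They are replaced by a family that reproduces both reactor angles, predicts $\sin^2\vartheta_{23}\simeq0.48$, and mixes mainly with $\nu_\tau$ and $\nu_e$. Reordering the rotations within the class (\ref{class}) cannot bring the total mixing below $0.073$, which excludes sterile states above the electroweak scale.

We have not excluded light states outright. In the fixed-order scheme they conflict with the 90\% limits taken together, but survive at 99\%. A joint analysis including mass-dependent laboratory and cosmological limits remains to be done. Our results do not cover renormalization-group corrections to Eq.~(\ref{qlc}), sterile states nearly degenerate with the active ones, or the induced-mass mechanism of Ref.~\cite{induced}. Better limits on $d_e$ and $d_\tau$ can be compared directly with Eq.~(\ref{main}), and a measurement of $\delta$ will test Eq.~(\ref{delta}).

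\appendix

\section{The rotation matrices}

In the $(i,j)$ plane, $R_{ij}$ is the matrix
\begin{equation}
\begin{pmatrix}C_i&S_i\\-S_i^*&C_i\end{pmatrix},\qquad C_i>0,\qquad C_i^2+|S_i|^2=1,
\end{equation}
where the label $j$ is suppressed. The active rows of $R_{1j}R_{2j}R_{3j}$, in the columns $1,2,3,j$, are
\begin{equation}
(A^{(j)},b)=\left(\begin{array}{ccc|c}
C_1&-S_1S_2^*&-S_1C_2S_3^*&S_1C_2C_3\\
0&C_2&-S_2S_3^*&S_2C_3\\
0&0&C_3&S_3\end{array}\right).
\end{equation}
Each sterile index occurs in only one such block. The active part of $W$ is therefore $A=A^{(4)}\cdots A^{(3+n)}$, an upper triangular contraction with positive diagonal \cite{Xing,Escrihuela}. Reordering the three rotations in a block amounts to relabeling the active indices, so the eigenvalues remain $C_1,C_2,C_3$.

Conversely, let $A$ be such a contraction, and write $1-AA^\dagger=\sum_{k=1}^nb_kb_k^\dagger$, where $n$ is the rank. Since $A$ is invertible, $\|b_1\|<1$. We can therefore choose $S_3$, $S_2$ and $S_1$ in turn so that $b=b_1$, and then $A^{(4)}A^{(4)\dagger}=1-b_1b_1^\dagger$.

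The matrix $\tilde A=(A^{(4)})^{-1}A$ is upper triangular with positive diagonal, and
\begin{equation}
1-\tilde A\tilde A^\dagger=\sum_{k=2}^n\tilde b_k\tilde b_k^\dagger,\qquad \tilde b_k=(A^{(4)})^{-1}b_k .
\end{equation}
After $n$ such steps the remaining matrix is unitary and triangular with positive diagonal, so it is the identity. This proves the equivalence of Eqs.~(\ref{model}) and (\ref{QR}).

\section{The allowed range of the CP phase}

Assume $d_\mu=0$, $d_e\le0.0446$ and $d_\tau\le0.0818$. Equation (\ref{L}) and $H\ge0$ give $d_\tau\ge p^2(1-q^2)$. Hence
\begin{equation}
1-q^2\le0.0857,\qquad |z|^2\le0.0857\,d_e\le0.00383 .
\end{equation}
Equation (\ref{q}) then gives the stated range of $\vartheta_{23}$, together with
\begin{equation}
c_{23}^2\ge0.518,\qquad 2qg_0\le0.927,\qquad |g|^2\le0.3303 .
\end{equation}
It also gives $q^2k^2=\tan^2\vartheta_{13}\,(\tan^2\vartheta'_{23}+q^2)\le0.04229$, while $p^2k'^2\ge0.06258$.

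Expanding the first circle in Eq.~(\ref{circles}), we find
\begin{equation}\label{B}
2qk\,{\rm Re}(ze^{-i\delta})=p^2k'^2-q^2k^2-|z|^2\ge0.01646 .
\end{equation}
With $2qk\le0.4113$ and $|z|\le0.0619$, this implies $\cos(\arg z-\delta)>0.646$.

Expanding the second circle, we find
\begin{equation}
2qg_0\,{\rm Re}\,z=\Lambda-\Lambda'+d_e\Lambda'-(1-q^2)|g|^2+|z|^2
+2qk\,c_{23}^2\,{\rm Re}(ze^{-i\delta}).
\end{equation}
Insert $\Lambda-\Lambda'=0.03020$, $\Lambda'=0.4390$, $d_e\ge|z|^2/0.0857$ and Eq.~(\ref{B}). The result is
\begin{equation}
0.927\,{\rm Re}\,z\ge0.0104+6.12\,|z|^2\ge2\sqrt{0.0104\times6.12}\;|z| ,
\end{equation}
so $\cos(\arg z)>0.544$. Taking $\delta$ in $(-180^\circ,180^\circ]$, we conclude that
\begin{equation}
|\delta|<\arccos0.646+\arccos0.544<107^\circ .
\end{equation}

\end{document}
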